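\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}

\title[Zero polynomials of Eisenstein series]{Irreducibility and Galois groups of the zero polynomials of Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $j$-invariants of the non-elliptic zeros of the Eisenstein series $E_k$ are the roots of a rational polynomial $\varphi_k$. Computations of Gekeler suggest that $\varphi_k$ is always irreducible, and Gonz\'alez proved this for $k=12\cdot 2^{\ell}$. We prove that there are $x^{1-o(1)}$ weights $k\leq x$ for which $\varphi_k$ is irreducible and has alternating or symmetric Galois group.
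\end{abstract}
\maketitle

\section{Introduction}
For even $k\geq 4$, consider the Eisenstein series and its zero polynomial
\[
E_k(z)=1-\frac{2k}{B_k}\sum_{m\geq 1}\sigma_{k-1}(m)e^{2\pi i mz},
\qquad
\varphi_k(X)=\prod_{\substack{E_k(z)=0\\ j(z)\neq 0,1728}}(X-j(z)),
\]
where the zeros are taken modulo $\mathrm{SL}_2(\Z)$. For instance,
\begin{equation}\label{eq:24}
236364091\,\varphi_{24}(X)=236364091X^2-340364160000X+30710845440000.
\end{equation}
The computations of Gekeler \cite{gekeler} suggest that every non-constant $\varphi_k$ is irreducible over $\Q$ and has the full symmetric group as its Galois group. Gonz\'alez \cite{gonzalez} proved irreducibility for $k=12\cdot2^\ell$ by a $2$-adic argument. Chiriac and Jorza \cite{cj} sharpened his $2$-adic estimates and treated certain combinations of powers of Eisenstein series of the same weights. These results concern $O(\log x)$ weights up to $x$, and they do not determine the Galois group. We prove the following.

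\begin{theorem}\label{thm:main}
Let $\varepsilon>0$ and let $x$ be sufficiently large. There are at least $x^{1-\varepsilon}$ weights $k\leq x$, all divisible by $12$, such that $\varphi_k$ is irreducible over $\Q$ and its Galois group is $A_{k/12}$ or $S_{k/12}$.
\end{theorem}

The exponent is best possible. The theorem still falls short of Gekeler's prediction: we do not obtain a set of weights of positive density, and we do not decide between the two groups.

The proof uses ramification at many primes. If $p^2-1$ divides $k$, then, barring a coincidence among the digits of $k$ in base $p$, each prime $\ell\geq5$ dividing $p+1$ divides the degree of every factor of $\varphi_k$. We build $k$ from many primes $p$ for which the numbers $p-1$ all divide one comparatively small integer $M$, an idea that goes back to Erd\H{o}s \cite{erdos} and to Alford, Granville and Pomerance \cite{agp}. This leaves fewer than $M$ possible degrees for a factor, and one auxiliary prime eliminates all of them. The same prime does most of the work in showing that the Galois group is primitive. Our supply of primes $p$ comes from the asymptotic formula for smooth shifted primes in the recent preprint \cite{openai}, which we state as Proposition \ref{prop:pd}.

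\section{Preliminaries}
If $12\mid k$, then $\varphi_k(j)=E_k/\Delta^{k/12}$ by \cite[(1.17.1)]{gekeler}, so $\varphi_k$ has degree $n=k/12$.

Let $p\geq5$ be prime. Let $W$ be the ring of Witt vectors of $\overline{\F}_p$, let $K=W[1/p]$, and let $v$ be the valuation on $\overline K$ with $v(p)=1$. Put
\[
A=E_{p-1},\qquad \theta=\frac{p}{p+1}.
\]
We call a modular form of level one \emph{integral} if its Fourier coefficients lie in $\Z_{(p)}$. We refer to \cite{katz} for the following facts. Each supersingular elliptic curve over $\overline{\F}_p$ has a universal deformation over a ring $W[[u]]$. The points $u\in\overline K$ with $v(u)>0$ form a \emph{supersingular disc}. The function $j$ maps this disc, with degree at most $3$, onto the corresponding residue disc of the $j$-line. If $p\equiv1\pmod{12}$, there are $(p-1)/12$ discs and the degree is always $1$.

Once a generator $\omega$ of the invariant differentials is chosen, an integral form becomes a series $f=\sum c_iu^i\in W[[u]]$. Since $A$ lifts the Hasse invariant, it is congruent modulo $p$ to a unit times $u$. For $0\leq h<1$ set
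\[
v_h(f)=\min_i\,(v(c_i)+ih).
\]
This is a concave function of $h$ which does not depend on the choice of $u$ or $\omega$. For rational $h>0$ it is the minimum of $v(f)$ over the points with $v(u)\geq h$.

For a subgroup $C$ of order $p$ of an elliptic curve $E$, let $f_C=f(E/C,\omega_C)$, where $\omega_C$ pulls back to $\omega$. Over $\mathbb C$, if $f$ has weight $k$, these $p+1$ quantities are $p^kf(pz)$ and $f((z+i)/p)$ for $0\leq i<p$. Homogeneous expressions that are symmetric in the subgroups $C$ are modular forms of level one. In particular, $\sum_Cf_C=pT_pf$.

\begin{proposition}[Katz, Lubin]\label{prop:kl}
Let $E$ be a point of a supersingular disc with $v(u)\geq\theta$. Then every $E/C$ is a point of a supersingular disc with $v(u)=1/(p+1)$. For an integral form $f$ of weight $k$ we have
\[
v(f_C)=\frac{k}{p+1}+v(f(E/C)),
\]
where $f(E/C)$ is the value of $f$ at that point. In particular, $v(A_C)=\theta$.
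\end{proposition}
\begin{proof}
For the first assertion see \cite[Theorem 3.10.7]{katz} or \cite[Theorem 3.3]{buzzard}. The non-zero $p$-torsion points of the formal group of $E$ all have valuation $1/(p^2-1)$. The derivative of $E\to E/C$ is a unit times the product of the non-zero points of $C$, so it has valuation $1/(p+1)$.
\end{proof}

We also need two results on smooth numbers and one on permutation groups. Let $P^+(m)$ be the largest prime factor of $m$, and let $\rho$ be Dickman's function. Let $\Psi(Y,y)$ count the integers $m\leq Y$ with $P^+(m)\leq y$. Among these, let $\Psi_d(Y,y)$ count those prime to $d$, and let $\Psi(Y,y;d,b)$ count those congruent to $b$ modulo $d$. For fixed $\delta$ we have $\Psi(Y,Y^\delta)\sim\rho(1/\delta)Y$. The Poisson--Dirichlet law for the prime factors of $p-1$ contains the following analogue.

\begin{proposition}[{\cite[Theorem 1.1]{openai}}]\label{prop:pd}
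For fixed $0<\delta<1$, the number of primes $p\leq Y$ with $P^+(p-1)\leq Y^\delta$ is asymptotic to $\rho(1/\delta)\pi(Y)$.
\end{proposition}

\begin{proposition}[{\cite[Th\'eor\`eme 6]{ft}; see also \cite[Theorem 1]{harper}}]\label{prop:bv}
For fixed $0<\delta<1$ and $y=Y^\delta$ we have
\[
\sum_{d\leq Y^{1/5}}\max_{(b,d)=1}\left|\Psi(Y,y;d,b)-\frac{\Psi_d(Y,y)}{\phi(d)}\right|\ll_\delta\frac{Y}{(\log Y)^5}.
\]
\end{proposition}

\begin{proposition}[\cite{cnt}]\label{prop:cnt}
There are $O(\sqrt x)$ integers $n\leq x$ such that neither $n$ nor $n-1$ is prime and there is a primitive permutation group of degree $n$ other than $A_n$ and $S_n$.
\end{proposition}

Proposition \ref{prop:cnt} depends on the classification of finite simple groups. It is not needed for irreducibility.

\section{Divisibility results}
In this section we compute Newton polygons of $E_k$ on the supersingular discs and deduce restrictions on the degrees of the factors of $\varphi_k$.

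For a positive multiple $\kappa$ of $12$, we say that a prime $p$ is \emph{$\kappa$-admissible} if $p\equiv1\pmod{12}$, $p>\kappa+1$, the form $E_\kappa$ is integral, and $\varphi_\kappa$ modulo $p$ is separable and has no supersingular root. Throughout this section either $p$ is $\kappa$-admissible, or else $\kappa=0$, $E_0=1$, and $p\geq5$ is arbitrary. For $r\geq0$ put
\[
S_r=\sum_CA_C^r(E_\kappa)_C,\qquad w_r=\frac{pr+\kappa}{p+1}.
\]
Proposition \ref{prop:kl} gives $v_\theta(S_r)\geq w_r$. The first lemma uses the Hecke operator to pass from $v(u)=1/(p+1)$ to $v(u)\geq\theta$, in the spirit of \cite{buzzard}.

\begin{lemma}\label{lem:approx}
Let $k=\kappa+m(p-1)$ with $m\geq1$. On every supersingular disc we have $v_\theta(pE_k-S_m)>w_m$. If $\kappa=0$, then $v_\theta(pE_k-S_m)\geq w_m+1$.
\end{lemma}
\begin{proof}
Let $H=E_k-E_\kappa A^m$. If $\kappa>0$, then $H\equiv0\pmod p$ by Kummer's congruence. If $\kappa=0$, the von Staudt--Clausen theorem gives
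\[
E_k\equiv1-2mp\sum_{r\geq1}\sigma_{p-2}(r)e^{2\pi irz}\equiv A^m\pmod{p^2}
\]
(see \cite{ahrr} for more on such congruences). Thus $p^c\mid H$, where $c=1$ if $\kappa>0$ and $c=2$ if $\kappa=0$. Since $E_k$ is a Hecke eigenform,
\begin{equation}\label{eq:hecke}
p(1+p^{k-1})E_k=S_m+\sum_CH_C.
\end{equation}
We may therefore assume that $H\neq0$. Let $\psi(h)$ be the minimum of $v_h(H)-mh$ over all supersingular discs, and let $\psi_1=\psi(\theta/p)$. The function $\psi$ is concave and $\psi(0)\geq c$. By Proposition \ref{prop:kl} we have $v_\theta(\sum_CH_C)\geq w_m+\psi_1$. As $w_m\geq m\theta$ and $v_\theta(E_\kappa A^m)\geq m\theta$, equation \eqref{eq:hecke} gives $\psi(\theta)\geq-1+\min(0,\psi_1)$. By concavity,
\[
\psi_1\geq\Bigl(1-\frac1p\Bigr)c+\frac1p\bigl(-1+\min(0,\psi_1)\bigr).
\]
This is impossible if $\psi_1<0$. Hence $\psi_1\geq c-(c+1)/p>c-1$, and the lemma follows from \eqref{eq:hecke}.
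\end{proof}

Fix a root $p^{1/(p+1)}$, and put $\cO=W[p^{1/(p+1)}]$ and $\varpi=p^\theta$. We write $u=\varpi a$. For $w\in\frac1{p+1}\Z$, the condition $v_\theta(f)\geq w$ then says that $p^{-w}f\in\cO[[a]]$.

\begin{lemma}\label{lem:modeq}
On each supersingular disc one can choose $u$ and $\omega$ so that $A\equiv u\pmod p$ and
\[
\prod_C\Bigl(\xi-\frac{A_C}{\varpi}\Bigr)\equiv\xi^{p+1}-a^p\xi-1\pmod{p\,\cO[[a]][\xi]}.
\]
\end{lemma}
\begin{proof}
Let $\Phi(X)=\prod_C(X-A_C)$ and $Z=X-A$. The function $D(z)=(A(z)-A(pz))/p$ has $p$-integral Fourier coefficients, and
\[
\Phi(X)=\bigl(X-p^{p-1}A(pz)\bigr)\prod_{i=0}^{p-1}\Bigl(Z-pD\Bigl(\frac{z+i}p\Bigr)\Bigr).
\]
The power sums of the $D((z+i)/p)$ are divisible by $p$. By Newton's identities, so are their elementary symmetric functions of degrees $1,\dots,p-1$. Expanding $\Phi(X)-(X-p^{p-1}A)Z^p$ in the basis $1,X,XZ,\dots,XZ^{p-1}$, we obtain integral modular forms $\beta_r,\beta,\gamma$ with
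\begin{equation}\label{eq:Phi}
\Phi(X)=(X-p^{p-1}A)Z^p+\sum_{r=1}^{p-1}p^{r+1}\beta_rXZ^{p-r}+p^p\beta X-p^p\gamma.
\end{equation}
At a point with $v(u)\geq\theta$ we have $v(\Phi(0))=p$ by Proposition \ref{prop:kl}, while $v(p^{p-1}A^{p+1})>p$. So $\gamma$ is a unit of $W[[u]]$. Its weight $p^2-1$ is prime to $p$, so we can rescale $\omega$ to make $\gamma=1$. Next choose $c\in W$ with $c^p\equiv-\beta(0)\pmod p$, and take $u=A+pc$ as the coordinate.

Substitute $X=\varpi\xi$ in \eqref{eq:Phi} and divide by $\varpi^{p+1}=p^p$. We have $Z=\varpi(\xi-a+cp/\varpi)$, $(p/\varpi)^p=\varpi$, and $p\mid\varpi^2$. Modulo $p$, the result is therefore
\[
\xi(\xi^p-a^p+\varpi c^p)+\varpi\beta(0)\xi-1\equiv\xi^{p+1}-a^p\xi-1.\qedhere
\]
\end{proof}

We use these coordinates from now on. When $(p-1)\mid k$, let $\mu_p(k)$ be the least $h\geq1$ such that $p\nmid\binom{k}{h(p-1)}$.

\begin{proposition}\label{prop:A}
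Let $p\geq5$ and $\ell\geq5$ be primes. Suppose that $(p^2-1)\mid k$, that $\ell^e\mid p+1$, and that $\ell\nmid\mu_p(k)+1$. Then $\ell^e$ divides the degree of every factor of $\varphi_k$ over $\Q$.
\end{proposition}
\begin{proof}
Take $\kappa=0$, $m=k/(p-1)$ and $\mu=\mu_p(k)$. Since $E_k\equiv A^m\pmod p$, all roots of $\varphi_k$ come from supersingular discs, and $E_k=\sum c_iu^i$ has $m$ zeros in each disc, with $v(c_m)=0$. Let $P\in\Z[a]$ be the sum of the $m$-th powers of the roots of $\xi^{p+1}-a^p\xi-1$. Lemmas \ref{lem:approx} and \ref{lem:modeq} give
\begin{equation}\label{eq:P}
\varpi^{-m}pE_k\equiv P\pmod p.
\end{equation}
Because $(p+1)\mid m$, we have $P(0)=p+1\equiv1\pmod p$.

We compute the degree of the reduction $\overline P\in\F_p[a]$. Extend the degree function to an algebraic closure of $\F_p(a)$. The solutions of $y^{p^2}-a^py^p-y=0$ form a plane over $\F_p$, which has a basis $y_1,y_2$ with $\deg y_1^{p-1}=1$ and $\deg y_2^{p-1}=-p$. The roots $\xi$ are $y_2^{p-1}$ and $(y_1+cy_2)^{p-1}$ for $c\in\F_p$. Thus
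\[
\overline P=y_2^k+\sum_{c\in\F_p}(y_1+cy_2)^k=-\sum_{0<h<m}\binom{k}{h(p-1)}y_1^{(m-h)(p-1)}y_2^{h(p-1)}.
\]
The monomial of index $h$ has degree $m-(p+1)h$. Hence $\deg\overline P=m-N$, where $N=(p+1)\mu$.

Now \eqref{eq:P} shows that $v(c_i)\geq(m-i)\theta-1$ for all $i$, with equality for $i=0$ and $i=m-N$, and that $v(c_i)\geq(m-i)\theta$ for $i>m-N$. By the Newton polygon, every zero satisfies
\[
v(u)=\frac{p}{p+1}\qquad\text{or}\qquad v(u)=\theta-\frac1N=\frac{p\mu-1}{(p+1)\mu}.
\]
We may assume $e\geq1$, so that $p\mu-1\equiv-\mu-1\not\equiv0\pmod\ell$. In both cases $\ell^e$ divides $[K(u):K]$. Since $[K(u):K(j)]\leq3$, it also divides $[K(j):K]$.
\end{proof}

\begin{proposition}\label{prop:B}
Let $p$ be $\kappa$-admissible, and suppose that
\[
k\equiv\kappa p\pmod{p^2-1},\qquad k\equiv-1\pmod p.
\]
Then $\varphi_k$ is the product of a monic polynomial over $\Z_p$ congruent to $\varphi_\kappa$ modulo $p$, of $(p-1)/12$ irreducible polynomials over $K$ of degree $\kappa$, and of irreducible polynomials over $K$ whose degrees are divisible by $p+1$.
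\end{proposition}
\begin{proof}
Write $k=\kappa+m(p-1)$, so that $m\equiv\kappa\pmod{p+1}$ and $m\equiv\kappa+1\pmod p$. Since $\varphi_k\equiv\varphi_\kappa\varphi_{p-1}^m\pmod p$, Hensel's lemma gives the first factor. The other roots come from the $m$ zeros of $E_k=\sum c_iu^i$ in each supersingular disc.

Let $\overline S_r\in\overline{\F}_p[a]$ be the reduction of $p^{-w_r}S_r$. If a term $cu^i$ of $S_r$ survives in $\overline S_r$, then $v(c)=(p(r-i)+\kappa)/(p+1)$. This must be a positive integer, because $S_r=pT_p(A^rE_\kappa)$. Hence $\overline S_r$ contains only monomials $a^i$ with
\begin{equation}\label{eq:support}
i\leq r-\kappa,\qquad i\equiv r-\kappa\pmod{p+1}.
\end{equation}
Let $\gamma_r$ be the coefficient of $a^{r-\kappa}$ in $\overline S_r$. Lemma \ref{lem:modeq} gives the recurrence $\overline S_{r+p+1}=a^p\overline S_{r+1}+\overline S_r$. So $\overline S_r(0)$ has period $p+1$ for $r\geq0$, and $\gamma_r$ has period $p$ for $r\geq1$. Consequently
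\[
\overline S_m(0)=\gamma_\kappa,\qquad\gamma_m=\gamma_{\kappa+1}.
\]
We claim that both numbers are non-zero.

At $a=0$ we have $\overline S_r(0)=\sum_C\epsilon_C\xi_C^r$, where $\xi_C$ and $\epsilon_C$ are the reductions of $A_C/\varpi$ and $p^{-w_0}(E_\kappa)_C$. The $\xi_C$ are the distinct roots of $\xi^{p+1}=1$. The $\epsilon_C$ are non-zero by Proposition \ref{prop:kl} and admissibility. By Vandermonde's determinant, $\overline S_r(0)\neq0$ for some $0\leq r\leq p$, and \eqref{eq:support} forces $r=\kappa$. Thus $\gamma_\kappa\neq0$. Next consider the form
\[
\sum_CA_C(A_C-A)^\kappa(E_\kappa)_C=\sum_{i=0}^\kappa\binom\kappa i(-A)^iS_{\kappa+1-i}.
\]
With $D$ as in the proof of Lemma \ref{lem:modeq}, the left side is $p^\kappa\sum_i(AD^\kappa E_\kappa)((z+i)/p)$ plus a multiple of $p^{\kappa+p-1}$. It is therefore divisible by $p^{\kappa+1}$. Since $w_{\kappa+1}=\kappa+\theta<\kappa+1$, dividing by $p^{w_{\kappa+1}}$ and reducing gives $0=\overline S_{\kappa+1}-\kappa a\overline S_\kappa$. So $\gamma_{\kappa+1}=\kappa\gamma_\kappa\neq0$, as claimed.

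Lemma \ref{lem:approx} now shows that
\[
v(c_{m-r})\geq w_r-1=r-1+\frac{\kappa-r}{p+1},
\]
with equality for $r=\kappa$ and $r=m$. For $0<r<\kappa$ this gives $v(c_{m-r})\geq r$, and we have $v(c_m)=0$. Hence each disc contains $\kappa$ zeros of valuation $1-1/\kappa$ and $m-\kappa$ zeros of valuation $p/(p+1)$. As $p\equiv1\pmod{12}$, we have $K(u)=K(j)$, and the result follows.
\end{proof}

The next corollary excludes a long arithmetic progression of degrees by means of a single prime.

\begin{corollary}\label{cor:gap}
Assume the hypotheses of Proposition \ref{prop:B} with $\kappa=24$ and $p\equiv37\pmod{48}$, and put $g=(5p+7)/48$. Then $\varphi_k$ has no factor over $K$ of degree $\alpha n$ with $0<\alpha<1$ and $\alpha g\in\Z$.
\end{corollary}
\begin{proof}
Let $Q=(p+1)/2$, which is prime to $6$. Then $24g=5Q+1$ and $n\equiv-2\pmod Q$. The degree $d$ of a factor satisfies $d\equiv24b+e\pmod Q$ with $0\leq b\leq(p-1)/12$ and $0\leq e\leq2$. So $gd$ is congruent modulo $Q$ to $b+eg$, and
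\[
0\leq b+eg\leq\frac{p-1}{12}+2g=Q-2g.
\]
If $d=\alpha n$, then $gd=(\alpha g)n\equiv Q-2\alpha g\pmod Q$. This number lies strictly between $Q-2g$ and $Q$, a contradiction.
\end{proof}

\section{Construction of the weights}
We first produce admissible primes. Put $D_1=398053$ and $D_2=236364091$. Both are prime to $665=5\cdot7\cdot19$.

\begin{lemma}\label{lem:24}
Every prime $q$ with $48D_1D_2\mid5q+7$ and $q\equiv4\pmod{19}$ is $24$-admissible.
\end{lemma}
\begin{proof}
We have $q\equiv37\pmod{48}$ and $q>D_2$, so $E_{24}$ is integral at $q$. By \eqref{eq:24},
\[
\operatorname{disc}\varphi_{24}=(1728/D_2)^2\cdot2^5\,3^2\,5^4\,7^4\,13^2D_1,\qquad
\varphi_{24}(1728)=1728^2\cdot3^2\,7^4\,11^2\cdot19/D_2.
\]
Quadratic reciprocity gives $(\frac{D_i}q)=(\frac{-35}{D_i})=(\frac{D_i}{35})$, which is $1$ for $i=1$ and $-1$ for $i=2$. Also $(\frac2q)=-1$ and $(\frac{19}q)=1$. Both displayed numbers are thus non-residues modulo $q$. So $\varphi_{24}$ is irreducible modulo $q$, and for a root $j\in\F_{q^2}$ the element $j-1728$ has non-square norm and is not a square in $\F_{q^2}$. On the other hand, the Legendre parameter $\lambda$ of a supersingular curve lies in $\F_{q^2}$ (see \cite{at}), and
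\[
j-1728=\left(\frac{8(\lambda+1)(\lambda-2)(2\lambda-1)}{\lambda(\lambda-1)}\right)^2.
\]
Hence the roots are not supersingular.
\end{proof}

\begin{lemma}\label{lem:48}
There are $48$-admissible primes $p\equiv9\pmod{16}$ such that $\varphi_{48}$ has exactly one root in $\F_p$, and such that the sum of $1/r$ over the primes $r$ dividing $p(p^2-1)/48$ is arbitrarily small.
\end{lemma}
\begin{proof}
The quartic $\varphi_{48}$ is irreducible by \cite{gonzalez}. From the first five Fourier coefficients of $E_{48}$ one finds the factorizations into irreducibles
\begin{align*}
\varphi_{48}&\equiv(X-25)(X-28)(X^2+16X+26)\pmod{47},\\
\varphi_{48}&\equiv(X-29)(X^3+X^2+X-18)\pmod{97}.
\end{align*}
So the Galois group is $S_4$. The maximal abelian subfield of the splitting field is quadratic, and its character $\chi$ satisfies $\chi(97)=1$.

Let $w$ be large. There is a reduced class $b$ modulo $w!$ with $\chi(b)=1$ such that
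\[
b\equiv9\pmod{16},\qquad b\equiv7\pmod9,\qquad b\not\equiv\pm1\pmod r\quad(5\leq r\leq w,\ r\text{ prime}).
\]
Indeed, at each prime other than $97$ these conditions can be met by $97$ times a square, and $\chi$ is unramified at $97$. For primes $p>w$ in this class, $p(p^2-1)/48$ has no prime factor $r\leq w$. By the Brun--Titchmarsh inequality, the sum in the statement has mean value $O(1/w)$ over these primes.

By Chebotarev's theorem, the Frobenius element is a $3$-cycle for two thirds of these primes. The roots of the cubic factor are then outside $\F_{p^2}$, so they are not supersingular. The roots of $\varphi_{48}$ are not algebraic integers, so the corresponding elliptic curves do not have complex multiplication. Their supersingular primes have density zero \cite[Ch.~IV, \S2.2]{serre}. Hence the remaining root modulo $p$ is supersingular only for a set of $p$ of density zero.
\end{proof}

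Next we show that $p+1$ often has a large prime factor when $p-1$ is smooth. It is essential that $\eta$ below does not depend on $\delta$.

\begin{lemma}\label{lem:smooth}
There is an absolute constant $\eta>0$ with the following property. For fixed $0<\delta<1$ and large $Y$, at least $\frac12\rho(1/\delta)\pi(Y)$ primes $p\leq Y$ satisfy $P^+(p-1)\leq Y^\delta$ and $P^+(p+1)>Y^\eta$.
\end{lemma}
\begin{proof}
Write $y=Y^\delta$ and $\rho=\rho(1/\delta)$, and let $\cS$ be the set of primes counted in Proposition \ref{prop:pd}. Let $\lambda_d$ be the upper bound sieve weights of \cite[Lemma 6.3]{ik} of level $Y^{1/10}$, restricted to products $d$ of odd primes below $Y^{1/100}$. They satisfy $|\lambda_d|\leq1$. For an odd prime $r\leq Y^{1/10}$ we sift the numbers $m+1$, where $m\leq Y$, $P^+(m)\leq y$ and $r\mid m+2$. This gives
\[
\#\{p\in\cS:r\mid p+1\}\leq\frac1{r-1}\sum_{\substack{m\leq Y,\ r\nmid m\\ P^+(m)\leq y}}\ \sum_{(d,mr)=1}\frac{\lambda_d}{\phi(d)}+e_r,
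\]
where $\sum_r|e_r|\ll_\delta Y/(\log Y)^4$ by Proposition \ref{prop:bv}. The inner sum is at most an absolute constant times $m/(\phi(m)\log Y)$. By dominated convergence,
\[
\sum_{\substack{m\leq Y\\ P^+(m)\leq y}}\frac m{\phi(m)}\leq\sum_{d\geq1}\frac{\Psi(Y/d,y)}{\phi(d)}\sim\rho Y\sum_{d\geq1}\frac1{d\phi(d)}.
\]
It follows that there is an absolute constant $C\geq1$ such that, for fixed $\eta\leq1/10$,
\[
\sum_{p\in\cS}\ \sum_{\substack{r^i\mid p+1\\ r\leq Y^\eta}}\log r\leq(C\eta+o(1))\rho Y.
\]
Here $r^i$ runs over prime powers, and the terms with $r=2$ or $i\geq2$ contribute only $O(\pi(Y))$, by the Brun--Titchmarsh inequality for $r^i\leq\sqrt Y$ and trivially otherwise. Each $p>\sqrt Y$ in $\cS$ with $P^+(p+1)\leq Y^\eta$ contributes at least $\frac12\log Y$. So there are at most $(2C\eta+o(1))\rho\,\pi(Y)$ such primes, and we may take $\eta=1/(10C)$.
\end{proof}

We now set up the construction. Let $0<\varepsilon<1/2$, and fix $\delta>0$ sufficiently small in terms of $\varepsilon$ and $\eta$. Implied constants may depend on $\delta$ unless they are called absolute.

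Choose a prime $p_1$ as in Lemma \ref{lem:48}, with $F_1=p_1(p_1^2-1)/48$ prime to $6\cdot665$. Then choose a large integer $h$, a prime $p_0$ with $p_0\equiv-1\pmod{665^h}$ and $p_0\equiv2\pmod{F_1}$, and a large prime $p_2$. The three factors of $F=p_0F_1p_2$ are pairwise coprime and prime to $665(p_0^2-1)$. We make these choices, depending only on $\delta$, so that the primes $p$ for which
\begin{equation}\label{eq:discard}
(p^2-1,F)>1,\qquad\text{or}\qquad r^h\mid p^2-1\ \text{ for some } r\in\{5,7,19\},
\end{equation}
have density less than $\frac14\rho(1/\delta)$.

Let $x$ be large, and put $y=(\log x)^{1/3}$ and $Y=y^{1/\delta}$. Remove the primes satisfying \eqref{eq:discard} from those in Lemma \ref{lem:smooth}. For each of the $\gg Y/\log Y$ remaining primes write $p+1=U\ell$ with $\ell=P^+(p+1)$. Since $\sum_{U\leq Y}1/U\ll\log Y$, some value of $U$ occurs $\gg Y/(U\log^2Y)$ times. Fix this $U$, put $V=(Y+1)/U$, and keep the most popular class of $\ell$ modulo $F$. We obtain a set of primes
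\[
\cL\subset(Y^\eta,V],\qquad |\cL|\geq V/(\log V)^3,\qquad V\leq Y,
\]
contained in one reduced class modulo $F$. For each $\ell\in\cL$, the number $p(\ell)=U\ell-1$ is a prime with $P^+(p(\ell)-1)\leq y$ which does not satisfy \eqref{eq:discard}.

Let $M_0$ be the least common multiple of $48$, $p_0^2-1$, and the numbers $U(p(\ell)-1)$ for $\ell\in\cL$. Then $(M_0,F)=1$ and $\log M_0\ll\pi(y)\log Y\ll y$. Put
\[
t=\left\lfloor\frac{\log(x/(665FM_0))}{\log V}\right\rfloor\sim\frac{y^3}{\log V}.
\]
Thus $V^t=x^{1-o(1)}$ and $t\leq V^{3\delta/\eta}\leq V^{1/10}$. Our weights will be of the form
\begin{equation}\label{eq:k}
k=M\ell_1\cdots\ell_t,\qquad \ell_i\in\cL,
\end{equation}
where $M=M_0M_1$. The class of $\ell_1\cdots\ell_t$ modulo $F$ does not depend on the $\ell_i$. So we can choose $M_1\leq665F$, prime to $665F$, such that every $k$ in \eqref{eq:k} satisfies
\begin{equation}\label{eq:fixed}
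k\equiv-1\pmod{p_0p_1},\qquad k\equiv48p_1\pmod{p_1^2-1},\qquad k\equiv12\pmod{p_2}.
\end{equation}
All these $k$ are at most $x$ and are divisible by $p_0^2-1$ and by each $p(\ell_i)^2-1$. The powers of $5$, $7$ and $19$ in $M$ divide $p_0+1$.

It remains to impose a congruence on $k$ that allows us to apply Corollary \ref{cor:gap}. Let $T_0$ be the largest divisor of $48D_1D_2M\prod_{r\leq y}r$ that is prime to $665$, the product being over primes. The conditions
\begin{equation}\label{eq:q}
5q+7\equiv0\pmod{T_0},\qquad q\equiv8\pmod{25},\qquad q\equiv4\pmod{7\cdot19}
\end{equation}
define a reduced class modulo $T=3325T_0$, and $e^{y/2}\leq T\leq e^{O(y)}$. For $q$ in this class, the integer
\[
L=q(q^2-1)/24
\]
is prime to $T$. Indeed, $q\equiv5\pmod{16}$ and $q\equiv4\pmod9$, the primes $5,7,19$ are covered by \eqref{eq:q}, and $5q$, $5(q-1)$, $5(q+1)$ are congruent to $-7$, $-12$, $-2$ modulo $T_0$.

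Put $R=e^{4t}$, and let $s$ be the least integer with $s!\geq t^2$.

\begin{lemma}\label{lem:equi}
There are a prime $q\in(R/2,R]$ satisfying \eqref{eq:q} and a set $\mathcal B$ of $O(V^{1/10})$ primes, containing those dividing $LM$, with the following property. Let $m=L$, or let $m=Lp^s$ for a prime $p\leq Y$ outside $\mathcal B$. For $t/2\leq t'\leq t$, the product of $t'$ independent uniformly chosen elements of $\cL$ lies in any given reduced class modulo $m$ with probability $(1+o(1))/\phi(m)$, uniformly.
\end{lemma}
\begin{proof}
Let $\cE$ be the set of conductors $f>1$ of primitive characters $\chi$ with $|\sum_{\ell\in\cL}\chi(\ell)|>|\cL|/\log V$, and let $\cE(Z)$ count its elements up to $Z$. We bound $\cE(Z)$ by the large sieve, as in Linnik's work on least non-residues. Put $i=\lceil2\log Z/\log V\rceil$. Applying \cite[Theorem 7.13]{ik} to the $i$-th power of the character sum gives
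\[
\cE(Z)\Bigl(\frac{|\cL|}{\log V}\Bigr)^{2i}\leq2V^i\,i!\,|\cL|^i,\qquad\text{so}\qquad\cE(Z)\leq2\bigl(i(\log V)^5\bigr)^i.
\]
In particular $\cE(V)\ll(\log V)^{10}$. We claim that
\begin{equation}\label{eq:E}
\cE(ZY^s)\leq Z^{1/20}\qquad(V\leq Z\leq R^3).
\end{equation}
Let $i_0=\log Z/\log V\geq1$. The value of $i$ belonging to $ZY^s$ is at most $3i_0+2s/\eta$. If $i_0\leq s$, then $i\log(i(\log V)^5)\ll s\log\log V\ll\log y$. If $i_0>s$, then $i\ll i_0\ll t$, so $i\log(i(\log V)^5)\ll i_0\log y$. For large $x$ these constants are absolute, and $i_0\log y\leq(\delta/\eta)\log Z$. This proves \eqref{eq:E}, as $\delta$ is small.

Let $\cF$ be the set of integers $f\in(y,R^3]$ such that either $f\in\cE$, or $f>V$ and $fp^i\in\cE$ for some prime $p\leq Y$ and some $1\leq i\leq s$. By the bounds above, $\cF$ has at most $Z^{1/10}$ elements up to $Z$, for every $Z$. We show that $q$ can be chosen so that $L$ has no divisor in $\cF$.

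For $(b,m)=1$ and $m\leq e^{\sqrt{\log R}}$, the prime number theorem in progressions and Page's theorem \cite[Chs.~14, 20]{davenport} give
\[
\sum_{\substack{R/2<p\leq R\\ p\equiv b\ (m)}}\log p=\frac1{\phi(m)}\int_{R/2}^R\bigl(1-\chi_1(b)\xi^{\beta-1}\bigr)d\xi+O\bigl(Re^{-c\sqrt{\log R}}\bigr).
\]
Here $\chi_1$ is a possible exceptional real character, of conductor $f_1$ independent of $m$. Its term is omitted unless $f_1\mid m$, and $1-\beta\gg f_1^{-2/3}$. Let $\Pi$ be the number of primes in $(R/2,R]$ satisfying \eqref{eq:q}. Since $\log T=o(\sqrt{\log R})$, the formula gives $\Pi\geq R/T^2$. It also shows that, for $f\leq T^{10}$ prime to $T$, each class modulo $f$ contains $O(\Pi/\phi(f))$ of these primes. Indeed, passing from $T$ to $Tf$ multiplies the main term by $1/\phi(f)$ if $f_1\mid T$, and by at most $2/\phi(f)$ otherwise.

If $f\mid L$, then $(f,T)=1$ and $q$ lies in one of at most $3^{\omega(f)}=f^{o(1)}$ classes modulo $f$, where $\omega(f)$ is the number of prime factors of $f$. So the number of our primes $q$ for which $L$ has a divisor in $\cF$ is
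\[
\ll\Pi\sum_{f\in\cF}f^{-9/10}+\sum_{\substack{f\in\cF\\ f>T^{10}}}f^{1/10}\Bigl(\frac Rf+1\Bigr)\ll\Pi y^{-4/5}+RT^{-8}+R^{3/5}=o(\Pi).
\]
Fix any of the other primes $q$. Let $\mathcal B$ consist of the primes dividing $LM$ or dividing an element of $\cE$ not exceeding $VY^s$. Then $|\mathcal B|\ll V^{1/10}$ by \eqref{eq:E}.

Every divisor $f>1$ of $L$ exceeds $y$. By the definitions of $\cF$ and $\mathcal B$, a modulus $m$ as in the statement therefore has no divisor in $\cE$. All $t'$ factors are prime to $m$ with probability $1-O(t^2/|\cL|)=1-o(1)$. By orthogonality of characters, the probability in question is
\[
\frac{1+o(1)}{\phi(m)}+O\bigl((\log V)^{-t/2}\bigr).
\]
The error term is $o(1/m)$, because $m\leq e^{13t}$.
\end{proof}

Fix $q$ as in Lemma \ref{lem:equi}, and put $Q=(q+1)/2$. Let $\cD$ be the set of positive integers dividing one of $Q-2$, $2Q-2$, $3Q-2$, $4Q-2$. Its elements are prime to $Q$, and $|\cD|=Q^{o(1)}$.

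\begin{proposition}\label{prop:weights}
At least $2x^{1-\varepsilon}$ of the integers $k$ in \eqref{eq:k} have the following properties.
\begin{enumerate}[label=(\roman*)]
\item $k\equiv24q\pmod{q^2-1}$ and $k\equiv-1\pmod q$.
\item The $\ell_i$ are distinct, and none of them divides $M$ or an element of $\cD$.
\item $\ell_i\nmid\mu_{p(\ell_i)}(k)+1$ for all $i$.
\item There is no factorization $k/12=bb'$ with $b,b'\geq Q$ in which both factors are congruent modulo $Q$ to elements of $\cD$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $\ell_1,\dots,\ell_t\in\cL$ independently and uniformly. Since $24\mid M$ and $(L,M)=1$, property (i) says that $\ell_1\cdots\ell_t$ lies in a certain reduced class modulo $L$. This has probability $(1+o(1))/\phi(L)$. By Lemma \ref{lem:equi}, conditioning on (i) at most doubles the probability of any event that depends on at most $t/2$ of the $\ell_i$. We show that, given (i), the other properties hold with probability $1-o(1)$.

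Call $\ell\in\cL$ \emph{bad} if $\ell$ or $p(\ell)$ lies in $\mathcal B$, or if $\ell$ divides an element of $\cD$. There are $O(V^{1/10})$ bad primes. The conditional probability that some $\ell_i$ is bad, or that two of them coincide, is $O((tV^{1/10}+t^2)/|\cL|)=o(1)$. This deals with (ii).

For (iii), fix $i$ and a value $\ell_i=\ell$ that is not bad, and write $p=p(\ell)$. Given this and (i), Lemma \ref{lem:equi} shows that $k$ is asymptotically uniform among the reduced classes modulo $p^s$. Let $k_0,k_1,\dots$ be the digits of $k$ in base $p$, and let $\nu$ be the least index with $k_0+\dots+k_\nu\geq p-1$. The probability that $\nu\geq s$ is $O(\binom{p+s}sp^{-s})=O(1/s!)$. By Lucas' theorem, the least positive multiple $c$ of $p-1$ with $p\nmid\binom kc$ has digits $k_0,\dots,k_{\nu-1}$ and $p-1-k_0-\dots-k_{\nu-1}$. That is,
\[
(p-1)\mu_p(k)=(p-1)p^\nu+\sum_{r<\nu}k_r(p^r-p^\nu).
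\]
If $\nu=0$, then $\mu_p(k)=1$. For each $1\leq\nu<s$, the condition $\ell\mid\mu_p(k)+1$ becomes a linear congruence modulo $\ell$ in $k_0,\dots,k_{\nu-1}$. The coefficient of $k_{\nu-1}$ is $\pm2$, since $p\equiv-1\pmod\ell$, so the congruence holds with probability $O(1/\ell)$. Summing over $\nu$ and $i$, we see that (iii) fails with conditional probability at most $o(1)+O(t/s!+tsY^{-\eta})=o(1)$.

If (ii) holds and (iv) fails, one of the two factors is $b_1\prod_{i\in J}\ell_i$ with $b_1\mid M$ and $|J|\leq t/2$. As this factor is at least $Q$, we have $|J|\geq t_0$, where $t_0=\lfloor\log(Q/M)/\log V\rfloor$. Fix $b_1$, $J$, and all but $t_0$ of the $\ell_i$ with $i\in J$. The product of the remaining $t_0$ primes is less than $Q$, so it is confined to at most $|\cD|$ values. Since $V^{t_0}=Q^{1-o(1)}$ and $t_0\leq V^{1/10}$, the unconditional probability of this is at most
\[
|\cD|\,t_0!\,|\cL|^{-t_0}\leq Q^{-1/2}\leq2e^{-2t}.
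\]
There are at most $M2^t$ pairs $(b_1,J)$, and $\log M=o(t)$. So (iv) also fails with conditional probability $o(1)$.

Each $k$ arises from at most $t!$ tuples. The number of weights obtained is therefore at least
\[
\frac{|\cL|^t}{2L\,t!}\geq\Bigl(\frac{V}{e^{13}t(\log V)^3}\Bigr)^t\geq x^{1-4\delta/\eta}\geq2x^{1-\varepsilon}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
Let $k$ be one of the weights in Proposition \ref{prop:weights}, and let $n=k/12$. By Lemma \ref{lem:24} and property (i), Proposition \ref{prop:B} and Corollary \ref{cor:gap} apply at the prime $q$ with $\kappa=24$. By \eqref{eq:q}, every divisor of $M$ that is prime to $665$ divides $g=(5q+7)/48$.

\begin{lemma}\label{lem:irr}
The polynomial $\varphi_k$ is irreducible over $\Q$.
\end{lemma}
\begin{proof}
Let $d$ be the degree of a rational factor. Proposition \ref{prop:A} at $p(\ell_i)$ and property (iii) show that every $\ell_i$ divides $d$. By \eqref{eq:fixed} we have $\mu_{p_0}(k)=1$, so Proposition \ref{prop:A} at $p_0$ shows that the powers of $5$, $7$ and $19$ in $n$ divide $d$. In view of (ii), the denominator of $\alpha=d/n$ divides $M$ and is prime to $665$. Thus $\alpha g\in\Z$, and Corollary \ref{cor:gap} gives $d=0$ or $d=n$.
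\end{proof}

\begin{lemma}\label{lem:prim}
The Galois group of $\varphi_k$ is primitive.
\end{lemma}
\begin{proof}
Suppose that it preserves a partition of the roots into $b'$ blocks of size $b$, with $b,b'>1$. Since $bb'=n\equiv-2\pmod Q$, both numbers are prime to $Q$. Let $b_0$ and $b_0'$ be their least positive residues modulo $Q$.

By Proposition \ref{prop:B}, an inertia group $I$ at $q$ has two fixed roots and $(q-1)/12$ orbits of length $24$. Call these $2q=4Q-2$ roots \emph{special}. All other orbits have length divisible by $Q$. The only extension of $K$ of degree $24$ is $K(q^{1/24})$. So the normal subgroup $I'\subset I$ of index $24$ fixing this field fixes every special root. As $(Q,24)=1$, its other orbits still have length divisible by $Q$.

A block containing a special root is stable under $I'$, so the number of special roots in it is congruent to $b$ modulo $Q$. The union of the other blocks is also stable under $I'$, so its size is divisible by $Q$, and hence so is the number of these blocks. There are thus at least $b_0'$ blocks containing special roots, each with at least $b_0$ of them. Therefore
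\begin{equation}\label{eq:blocks}
b_0b_0'=cQ-2\qquad\text{for some }1\leq c\leq4.
\end{equation}
In particular $b_0,b_0'\in\cD$. By (iv), either $b<Q$ or $b'<Q$.

If $b<Q$, a block containing a special root consists entirely of special roots. Then $b\mid2q$, so $b=2$. However, \eqref{eq:fixed} and Proposition \ref{prop:B}, applied at $p_1$ with $\kappa=48$, show that $\varphi_k$ has exactly one root in $\Q_{p_1}$. A decomposition group at $p_1$ fixes this root, so it also fixes the other root in the same block. This is a contradiction.

Now let $b'<Q$. Then $b'\mid cQ-2$, so $b'\mid M$ by (ii). Let $B$ be a block containing a root fixed by $I$. It is stable under $I$, so it defines a factor of $\varphi_k$ over $K$ of degree $n/b'$. By Corollary \ref{cor:gap}, $b'$ cannot be prime to $665$. From \eqref{eq:q} we have
\[
Q\equiv6\pmod7,\qquad Q\equiv12\pmod{19},\qquad Q\equiv17\pmod{25}.
\]
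Hence $cQ-2$ is not divisible by $7$, $19$ or $25$, and it is divisible by $5$ only for $c=1$. So $c=1$ and $5\mid b'$, and $b'/5$ divides both $Q-2$ and $24g=5Q+1$. It follows that $b'=5$ or $b'=55$.

The number of special roots in $B$ is $b_0+iQ$ with $0\leq i\leq3$. As $B$ is stable under $I$, this number is congruent modulo $24$ to some $e\in\{1,2\}$. Since $Q\equiv-5\pmod{24}$, we get $b_0\equiv e+5i\pmod{24}$, so
\[
b_0\equiv1,2,6,7,11,12,16\text{ or }17\pmod{24}.
\]
But \eqref{eq:blocks} gives $b_0b'\equiv17\pmod{24}$, that is, $b_0\equiv13$ if $b'=5$ and $b_0\equiv23$ if $b'=55$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\varepsilon<1/2$. By Proposition \ref{prop:weights} and Lemmas \ref{lem:irr} and \ref{lem:prim}, there are at least $2x^{1-\varepsilon}$ weights $k\leq x$ for which $\varphi_k$ is irreducible with primitive Galois group. For these weights $n$ is divisible by $4$, and $n-1$ is a proper multiple of $p_2$ by \eqref{eq:fixed}. So neither $n$ nor $n-1$ is prime. By Proposition \ref{prop:cnt}, the Galois group is $A_n$ or $S_n$ for all but $O(\sqrt x)$ of them.
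\end{proof}

\end{document}
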